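\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[An elementary proof of small-energy regularity]{An elementary proof of small-energy regularity for stationary solutions of the Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu, Wang, Wang and Wu that stationary weak solutions of $-\Delta u=e^u$ with small energy are smooth, in any dimension. The argument is a Gronwall estimate for the averages of $u$ over balls, derived from the Poincar\'e inequality and the Pohozaev identity. It needs no blow-up, dimension reduction or endpoint harmonic analysis. It also gives an explicit mass threshold when the Dirichlet energy is large.
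\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}
This paper concerns the regularity of solutions of
\begin{equation}\label{eq:liouville}
 -\Delta u=e^u\quad\text{in }\Omega,
\end{equation}
with $\Omega\subset\R^n$ open. By a weak solution we mean $u\in H^1_{\rm loc}(\Omega)$ such that $e^u\in L^1_{\rm loc}(\Omega)$ and
\begin{equation}\label{eq:weak}
 \int_\Omega\nabla u\cdot\nabla\zeta=\int_\Omega e^u\zeta
 \quad\text{for all }\zeta\in C_c^\infty(\Omega).
\end{equation}
The stationary weak solutions are those which also satisfy
\begin{equation}\label{eq:stationary}
 \int_\Omega\left[\nabla u\cdot(DX)\nabla u-\left(\frac12\abs{\nabla u}^2-e^u\right)\dv X\right]=0
 \quad\text{for all }X\in C_c^\infty(\Omega;\R^n).
\end{equation}

For $n=2$, weak solutions are smooth by the work of Br\'ezis and Merle \cite{BM91}. For $n\geq3$, the function $\log(2(n-2))-2\log\abs{x}$ is a singular stationary solution. One therefore looks for a regularity criterion in terms of the scale-invariant energy
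\[
 \mathcal E_u(x,r)=r^{2-n}\int_{B_r(x)}\left(\abs{\nabla u}^2+e^u\right).
\]
Da Lio \cite{DaLio} found such a criterion for $n=3$. Da Lio and Hyder \cite{DaLioHyder} refined it and asked about higher dimensions. Fu, Wang, Wang and Wu recently settled the problem with the following theorem, and our purpose is to give a simpler proof of it.

\begin{thm}[{Small-energy regularity, \cite[Theorem~1.1]{FWWW}}]\label{thm:main}
Let $n\geq3$. There exist constants $\varepsilon_n>0$ and $C_n<\infty$ with the following property. If $u\in H^1(B_2)$ is a stationary weak solution of \eqref{eq:liouville} with $e^u\in L^1(B_2)$ and $\mathcal E_u(0,2)\leq\varepsilon_n$, then $u\in C^\infty(B_{1/2})$ and
\[
 \sup_{B_{1/4}}e^u\leq C_n\int_{B_2}e^u.
\]
\end{thm}

Let $\Sing(u)$ be the complement in $\Omega$ of the largest open set on which $u$ is smooth.

\begin{cor}[{\cite[Corollary~1.2]{FWWW}}]\label{cor:sing}
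If $n\geq3$ and $u$ is a stationary weak solution of \eqref{eq:liouville}, then $\mathcal H^{n-2}(\Sing(u))=0$.
\end{cor}

Our argument does not use smallness of the Dirichlet energy, so it proves a stronger statement with no extra work.

\begin{thm}[An explicit mass threshold]\label{thm:mass}
Let $n\geq3$. There exist positive constants $\kappa_n$ and $C_n$ with the following property. If $u\in H^1(B_2)$ is a stationary weak solution of \eqref{eq:liouville} and
\begin{equation}\label{eq:threshold}
 \int_{B_2}e^u\leq\exp\left(-\kappa_n\Big(1+\int_{B_2}\abs{\nabla u}^2\Big)\right),
\end{equation}
then $u\in C^\infty(B_{3/2})$ and $\sup_{B_1}e^u\leq C_n\int_{B_2}e^u$.
\end{thm}

\begin{rem}
We compare the proof with earlier work and identify its borrowed ingredients.
\begin{enumerate}
\item In \cite{FWWW}, Theorem~\ref{thm:main} follows from an energy decay estimate. That estimate rests on an $L\log L$ bound for Hessians and on a compactness theorem for almost stationary vector fields. The compactness theorem in turn uses an improved Sobolev inequality, iterated blow-ups of matrix-valued measures and a constancy lemma of Allard type. None of these steps occurs here.

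\item Regularity for small mass and bounded Dirichlet energy is proved in \cite[Theorem~6.5]{FWWW}, through a second dimension reduction and with an unspecified threshold. What Theorem~\ref{thm:mass} adds is the form of the threshold, with a computable $\kappa_n$. We do not claim that this form is optimal, and we do not decide whether small mass alone suffices \cite[Question~6.12]{FWWW}.

\item Lemma~\ref{lem:mass} splits $e^u$ into three ranges of height. This device is taken from \cite[Section~2]{DaLioHyder}, where it is applied to the Green potential on the unit ball; see also the proof of \cite[Lemma~4.1]{FWWW}. Lemma~\ref{lem:radial} uses a weighted form of the radial identity of \cite{DaLio} and \cite[Proposition~6.8]{FWWW}, with a weight familiar from frequency functions. Lemma~\ref{lem:select} is a point selection in the spirit of Ekeland \cite{Ekeland} and Schoen \cite{Schoen}. The step that appears to be new is to perform the splitting at a small auxiliary scale, and to use the resulting gain at all larger scales.

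\item For stable solutions, $\varepsilon$-regularity theorems are given in \cite{Wang12,FF}. Yang and Zhao \cite{YZ} treat stationary solutions of $(-\Delta)^{1/2}u=e^u$ in the plane, by a compactness argument and a count of scales.
\end{enumerate}
\end{rem}

\subsection{Difficulties and strategies}
The difficulty is that stationarity does not give a monotonicity formula for $\mathcal E_u$. Write $(u)_{x,r}$ for the average of $u$ over $B_r(x)$. Suppressing constants, the Pohozaev identity and the equation give only
\begin{equation}\label{eq:outline1}
 r^{2-n}\int_{B_r(x)}\abs{\nabla u}^2\lesssim\Phi(r),
 \qquad
 -r\Phi'(r)\lesssim r^{2-n}\int_{B_r(x)}e^u,
\end{equation}
where $\Phi(r)=1+(u)_{x,r}-(u)_{x,1}$. If the mass is bounded by a fixed small multiple of the Dirichlet energy, these inequalities still allow $\Phi$ to grow like a negative power of $r$.

Suppose, however, that $\rho$ is the largest scale at which an average of $u$ reaches zero. All averages at scale $\rho$ are then non-positive. Applying the Poincar\'e inequality on balls of radius $\rho$ and summing, we find
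\begin{equation}\label{eq:outline2}
 \int_{B_r(x)}e^u\lesssim r^n+\frac{1}{\abs{\log\rho}}\int_{B_{2r}(x)}\abs{\nabla u}^2
 \quad\text{for all }r\geq\rho.
\end{equation}
The gain is $1/\abs{\log\rho}$ even when $r$ is much larger than $\rho$, and there are only about $\abs{\log\rho}$ dyadic scales between $\rho$ and $1$. Hence \eqref{eq:outline1}, \eqref{eq:outline2} and Gronwall's lemma bound $\Phi(\rho)$ independently of $\rho$. Small mass makes $(u)_{x,1}$ very negative, so no average can reach zero after all.

This outline ignores the boundary of the domain. To localize it, we select the center and the scale by a penalized maximization. This replaces $1/\abs{\log\rho}$ by $1/\abs{\log\rho}+r$, and the extra term is integrable against $\mathrm{d}r/r$.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} contains the precise versions of \eqref{eq:outline2} and \eqref{eq:outline1}. In Section~\ref{sec:proof} we combine them to prove the two theorems and the corollary.

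\subsection{Notations and conventions}
\begin{itemize}
\item We fix $n\geq3$. Balls are open, $B_r=B_r(0)$, and $(u)_{x,r}=\fint_{B_r(x)}u$. The symbol $C_n$ stands for a positive dimensional constant, not necessarily the same at each occurrence.

\item Except in the proof of Corollary~\ref{cor:sing}, $u\in H^1(B_2)$ is a stationary weak solution with $e^u\in L^1(B_2)$, and
\[
 m=\int_{B_2}e^u,\qquad\Lambda=\int_{B_2}\abs{\nabla u}^2.
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 (u)_{x,r}\leq\log\frac{m}{\abs{B_r}}\quad\text{whenever }B_r(x)\subset B_2.
\end{equation}

\item By mollification and dominated convergence, \eqref{eq:weak} holds for compactly supported $\zeta\in H^1\cap L^\infty$, and \eqref{eq:stationary} holds for compactly supported Lipschitz fields $X$. We use such test functions freely.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{A mass estimate with a logarithmic gain}
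The first lemma does not use stationarity.

\begin{lem}\label{lem:mass}
Let $L\geq1$, $\sigma=e^{-L}$ and $B_{r+\sigma}(x)\subset\subset B_2$. If $(u)_{z,\sigma}\leq0$ for every $z\in B_r(x)$, then
\[
 \int_{B_r(x)}e^u\leq e\abs{B_r}+\frac{C_n}{L}\int_{B_{r+\sigma}(x)}\abs{\nabla u}^2.
\]
\end{lem}

\begin{proof}
Put $v=\min\{u^+,L\}$. Considering separately the cases $u\leq1$, $1<u<L$ and $u\geq L$, we see that
\begin{equation}\label{eq:split}
 e^u\leq e+e^Lv^2+\frac1L\,ve^u.
\end{equation}
Fix $z\in B_r(x)$. Since $(u)_{z,\sigma}\leq0$, we have $0\leq v\leq\abs{u-(u)_{z,\sigma}}$. The Poincar\'e inequality therefore gives
\begin{equation}\label{eq:poincare}
 \int_{B_\sigma(z)}v^2\leq C_n\sigma^2\int_{B_\sigma(z)}\abs{\nabla u}^2.
\end{equation}
Take $\eta\in C_c^\infty(B_\sigma(z))$ with $0\leq\eta\leq1$, $\abs{\nabla\eta}\leq4/\sigma$, and $\eta=1$ on $B_{\sigma/2}(z)$. We test \eqref{eq:weak} with $\eta v$. Using $\abs{\nabla v}\leq\abs{\nabla u}$, the Cauchy--Schwarz inequality and \eqref{eq:poincare}, we obtain
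\[
 \int_{B_{\sigma/2}(z)}ve^u
 \leq\int_{B_\sigma(z)}\left(\abs{\nabla u}^2+\frac4\sigma\,v\abs{\nabla u}\right)
 \leq C_n\int_{B_\sigma(z)}\abs{\nabla u}^2.
\]
As $e^L\sigma^2=e^{-L}\leq1/L$, the last two estimates imply
\begin{equation}\label{eq:oneball}
 \int_{B_{\sigma/2}(z)}\left(e^Lv^2+\frac1L\,ve^u\right)
 \leq\frac{C_n}{L}\int_{B_\sigma(z)}\abs{\nabla u}^2.
\end{equation}
Let $\{z_i\}$ be a maximal subset of $B_r(x)$ with mutual distances at least $\sigma/2$. The balls $B_{\sigma/2}(z_i)$ cover $B_r(x)$. The balls $B_\sigma(z_i)$ lie in $B_{r+\sigma}(x)$, and no point belongs to more than $5^n$ of them. The lemma follows by summing \eqref{eq:oneball} over the $z_i$ and using \eqref{eq:split}.
\end{proof}

\subsection{Radial monotonicity and averages over balls}
The second lemma is the only place where stationarity enters.

\begin{lem}\label{lem:radial}
Let $B_R(x)\subset\subset B_2$ and $A(r)=(u)_{x,r}$. Then $A\in C^1((0,R])$, and
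\begin{align}
 0\leq-rA'(r)&\leq C_nr^{2-n}\int_{B_r(x)}e^u
 &&(0<r\leq R),\label{eq:average}\\
 r^{2-n}\int_{B_r(x)}\abs{\nabla u}^2
 &\leq C_n\left(R^{2-n}\Lambda+A(r)-A(R)\right)
 &&(0<r\leq R/4).\label{eq:dirichlet}
\end{align}
\end{lem}

\begin{proof}
Use coordinates $y$ centered at $x$. Let $\phi_r(y)=\frac12(r^2-\abs{y}^2)^+$ and $g=\frac12\abs{\nabla u}^2-e^u$, and set
\[
 D(r)=\fint_{B_r}\phi_r\abs{\nabla u}^2,\qquad
 M(r)=\fint_{B_r}\phi_re^u,\qquad
 F(r)=\fint_{B_r}\phi_rg=\frac12D(r)-M(r).
\]
The functions $A$ and $F$ are $C^1$, with
\[
 rA'(r)=\fint_{B_r}y\cdot\nabla u,\qquad
 rF'(r)=\fint_{B_r}(r^2-n\phi_r)g.
\]
The first formula holds for smooth functions and extends to $H^1$ by density. The second follows from $\frac{\mathrm d}{\mathrm dr}\int\phi_rg=r\int_{B_r}g$. Since $\nabla\phi_r=-y$ in $B_r$, testing \eqref{eq:weak} with $\phi_r$ gives
\begin{equation}\label{eq:flux}
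 -rA'(r)=M(r).
\end{equation}
This proves \eqref{eq:average}.

Next take $X=\phi_ry$ in \eqref{eq:stationary}. In $B_r$ we have $DX=\phi_rI-y\otimes y$ and $\dv X=(n+2)\phi_r-r^2$. Hence
\[
 D(r)-\fint_{B_r}(y\cdot\nabla u)^2+rF'(r)-2F(r)=0.
\]
Because $D-2F=2M=-2rA'$, this can be written as
\[
 r(F-2A)'(r)=\fint_{B_r}(y\cdot\nabla u)^2\geq0.
\]
Thus $F-2A$ is non-decreasing, and for $0<s\leq R$ we get
\[
 D(s)\leq D(R)+2M(s)+4\big(A(s)-A(R)\big).
\]
The function $t^nM(t)=\abs{B_1}^{-1}\int\phi_te^u$ is non-decreasing. For $s\leq R/2$, \eqref{eq:flux} therefore yields
\[
 A(s)-A(R)\geq\int_s^{2s}M(t)\frac{\dd t}{t}\geq2^{-n}(\log2)M(s).
\]
It follows that $D(s)\leq C_n\big(R^{2-n}\Lambda+A(s)-A(R)\big)$ for $s\leq R/2$. To obtain \eqref{eq:dirichlet}, take $s=2r$ and note that $\phi_{2r}\geq r^2$ on $B_r$ and $A(2r)\leq A(r)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mass}}\label{sec:proof}

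\subsection{Choice of a center and a scale}
We parametrize scales by
\[
 \rho(t)=e^{-1/t},\qquad t>0.
\]
With this choice, the factor $1/L$ in Lemma~\ref{lem:mass} equals $t$ when $\sigma=\rho(t)$.

\begin{lem}\label{lem:select}
Suppose that $m<\abs{B_{\rho(1/8)}}$ and that $u>0$ on a subset of $B_{3/2}$ of positive measure. Then there are $x\in B_{13/8}$ and $\tau\in(0,1/8)$ such that
\begin{align}
 (u)_{x,\rho(\tau)}&\geq0,\label{eq:touch}\\
 (u)_{z,\rho(\tau+r)}&<0\quad\text{whenever }0<r\leq1/8\text{ and }z\in B_r(x).\label{eq:below}
\end{align}
\end{lem}

\begin{proof}
By the Lebesgue differentiation theorem, there are $x_0\in B_{3/2}$ and $t_0\in(0,1/4)$ with $(u)_{x_0,\rho(t_0)}\geq0$. Consider
\[
 S=\left\{(z,t)\in\overline B_{7/4}\times[t_0,1/4]:(u)_{z,\rho(t)}\geq0\right\}.
\]
The balls involved lie in $B_2$, because $\rho(1/4)<1/4$. Averages depend continuously on the center and the radius, so $S$ is compact. It contains $(x_0,t_0)$. Let $(x,\tau)$ maximize $t-\abs{z-x_0}$ over $(z,t)\in S$.

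Then \eqref{eq:touch} holds, and \eqref{eq:jensen} gives $\abs{B_{\rho(\tau)}}\leq m$. Hence $\tau<1/8$. Comparison with $(x_0,t_0)$ gives $\abs{x-x_0}<\tau$, so $x\in B_{13/8}$. Finally, let $0<r\leq1/8$ and $z\in B_r(x)$. The pair $(z,\tau+r)$ lies in $\overline B_{7/4}\times[t_0,1/4]$, and
\[
 \tau+r-\abs{z-x_0}>\tau-\abs{x-x_0}.
\]
By maximality this pair is not in $S$, which is \eqref{eq:below}.
\end{proof}

\subsection{The Gronwall estimate}
We now show that the mass cannot be very small in the situation of Lemma~\ref{lem:select}.

\begin{prop}\label{prop:negative}
There is $\kappa_n>0$ such that $u\leq0$ almost everywhere in $B_{3/2}$ whenever $m\leq e^{-\kappa_n(1+\Lambda)}$.
\end{prop}

\begin{proof}
We require first that $e^{-\kappa_n}<\abs{B_{\rho(1/8)}}$. The constants $C_n$ below do not depend on $\kappa_n$. Suppose that the conclusion fails, and take $x$ and $\tau$ from Lemma~\ref{lem:select}. Define
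\[
 \Phi(r)=1+\Lambda+(u)_{x,r}-(u)_{x,1/4},\qquad 0<r\leq1/4,
\]
and put $r_0=1/64$, so that $\rho(\tau)<e^{-8}<r_0$. We apply Lemma~\ref{lem:radial} with $R=1/4$. By \eqref{eq:average} and $m\leq1$, the function $\Phi$ is non-increasing, $\Phi\geq1+\Lambda$, and
\begin{equation}\label{eq:initial}
 \Phi(r_0)\leq1+\Lambda+C_nm\leq C_n(1+\Lambda).
\end{equation}
By \eqref{eq:dirichlet},
\begin{equation}\label{eq:energy}
 r^{2-n}\int_{B_{4r}(x)}\abs{\nabla u}^2\leq C_n\Phi(4r)\leq C_n\Phi(r)
 \qquad(0<r\leq r_0).
\end{equation}

Fix $r\in[\rho(\tau),r_0]$. Set $L=1/(\tau+r)\geq1$ and $\sigma=e^{-L}=\rho(\tau+r)$. We check that $\sigma\leq3r$. Indeed, $\ell=\log(1/r)$ satisfies $\tau\leq1/\ell$ and $r\ell^2=\ell^2e^{-\ell}\leq1$, so
\[
 L\geq\frac{\ell}{1+r\ell}\geq\ell-r\ell^2\geq\ell-1,
 \qquad\text{and thus}\qquad\sigma\leq er.
\]
By \eqref{eq:below}, Lemma~\ref{lem:mass} applies on $B_r(x)$ with this $L$. Using \eqref{eq:average}, that lemma and \eqref{eq:energy} in turn, we obtain
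\begin{align*}
 -r\Phi'(r)&\leq C_nr^{2-n}\int_{B_r(x)}e^u\\
 &\leq C_nr^2+C_n(\tau+r)\,r^{2-n}\int_{B_{4r}(x)}\abs{\nabla u}^2
 \leq C_n(\tau+r)\Phi(r).
\end{align*}
In the last step we also used $r^2\leq r\Phi(r)$. Divide by $r\Phi(r)$ and integrate over $[\rho(\tau),r_0]$. Since $\tau\log(1/\rho(\tau))=1$,
\begin{equation}\label{eq:gronwall}
 \log\frac{\Phi(\rho(\tau))}{\Phi(r_0)}
 \leq C_n\int_{\rho(\tau)}^{1}\left(\frac{\tau}{r}+1\right)\dd r\leq2C_n.
\end{equation}
By \eqref{eq:initial} and \eqref{eq:gronwall}, $\Phi(\rho(\tau))\leq C_n(1+\Lambda)$. Now \eqref{eq:touch} and \eqref{eq:jensen} give
\[
 0\leq(u)_{x,\rho(\tau)}\leq(u)_{x,1/4}+\Phi(\rho(\tau))
 \leq\log m+C_n(1+\Lambda)\leq(C_n-\kappa_n)(1+\Lambda).
\]
This is a contradiction once $\kappa_n$ exceeds the last constant $C_n$.
\end{proof}

\subsection{Smoothness and the size of the singular set}
The remaining steps are standard.

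\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Take $\kappa_n$ from Proposition~\ref{prop:negative}. Under \eqref{eq:threshold}, we have $0\leq-\Delta u=e^u\leq1$ in $B_{3/2}$. Interior regularity for the Poisson equation gives $u\in C^{1,\alpha}_{\rm loc}(B_{3/2})$ for $0<\alpha<1$, and Schauder theory then gives $u\in C^\infty(B_{3/2})$. For $z\in B_1$, the function $y\mapsto u(y)+\abs{y-z}^2/(2n)$ is subharmonic in $B_{3/2}$. By the mean value inequality and \eqref{eq:jensen},
\[
 u(z)\leq(u)_{z,1/2}+1\leq\log\frac{m}{\abs{B_{1/2}}}+1.
\]
Exponentiating, we conclude that $\sup_{B_1}e^u\leq C_nm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon_n=2^{2-n}e^{-2\kappa_n}$. The hypothesis says that $\Lambda+m\leq e^{-2\kappa_n}$. Hence $\Lambda\leq1$ and $m\leq e^{-2\kappa_n}\leq e^{-\kappa_n(1+\Lambda)}$, so Theorem~\ref{thm:mass} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
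If $B_{2r}(x)\subset\subset\Omega$, then $\widetilde u(y)=u(x+ry)+2\log r$ is a stationary weak solution in $B_2$, and $\mathcal E_{\widetilde u}(0,2)=\mathcal E_u(x,2r)$. By Theorem~\ref{thm:main}, every $x\in\Sing(u)$ therefore satisfies $\liminf_{r\to0}\mathcal E_u(x,r)\geq\varepsilon_n$. On the other hand, for $f\in L^1_{\rm loc}$ and $0\leq s<n$, one has $r^{-s}\int_{B_r(x)}\abs{f}\to0$ as $r\to0$ at $\mathcal H^s$-almost every $x$; see \cite[Section~2.4.3]{EG}. It remains to take $f=\abs{\nabla u}^2+e^u$ and $s=n-2$.
\end{proof}

\end{document}
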